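\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tribes}{\ensuremath{\mathsf{Tribes}}}
\newcommand{\srec}{\mathsf{srec}}
\newcommand{\Rpub}{\mathsf{R}^{\mathrm{pub}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short proof of the smooth-rectangle bound and the strong direct
product theorem for the tribes function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Harsha and Jain~\cite{HJ13} that the
smooth-rectangle bound of the \tribes\ function on $n$ bits is $2^{\Omega(n)}$.
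The proof combines an inequality between six real numbers with one application
of the Chernoff bound. It needs no information theory and no case analysis, and
it holds for every error below $1/3$ and for all fan-ins. Harsha and Jain
obtained a strong direct product theorem for \tribes\ from their bound by
invoking a general result of Jain and Yao~\cite{JY12}. We derive this
consequence too, in about a page, directly from our main lemma.
\end{abstract}

\section{Introduction}

Many lower bounds in randomized communication complexity come from showing that
no large rectangle is nearly monochromatic. This method, the \emph{rectangle
bound}, underlies Razborov's proof~\cite{Raz92} of the linear lower bound for
set-disjointness. A second method, \emph{information complexity}, measures what
a transcript reveals about the inputs. Bar-Yossef, Jayram, Kumar and
Sivakumar~\cite{BJKS04} used it to reprove the bound for set-disjointness.

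The \tribes\ function, an AND of $\sqrt n$ set-intersection problems of size
$\sqrt n$, separates the two methods. The rectangle bound gives only
$\Theta(\sqrt n)$ for it, whereas Jayram, Kumar and Sivakumar~\cite{JKS03}
obtained $\Omega(n)$ from information complexity. Between the two methods lies
the \emph{smooth-rectangle bound} of Jain and Klauck~\cite{JK10}; see
Kerenidis et al.~\cite{KLLRX12} for the comparison with information complexity.
Harsha and Jain~\cite{HJ13} showed that this intermediate method already gives
$\Omega(n)$ for \tribes. Later, Watson~\cite{Wat20} extended the communication
lower bound to protocols with small advantage, by an information-theoretic
argument. Bounds for AND-OR trees can also be lifted from query
complexity~\cite{GLMWZ16,GJ16}, but the gadgets used there cost logarithmic
factors.

One reason to want a smooth-rectangle bound is the \emph{strong direct product}
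question: if $k$ instances are to be solved with much less than $k$ times the
communication needed for one, must the success probability be exponentially
small in $k$? Klauck~\cite{Kla10} proved this for set-disjointness. Jain and
Yao~\cite{JY12} proved it whenever the smooth-rectangle bound is tight, and this
is how it was obtained for \tribes\ in~\cite{HJ13}. There are also general
direct product theorems based on information complexity~\cite{BW15,Sur26}.

\subsection{Our result}

Let $m\ge1$, $\ell\ge2$ and $n=m\ell$, and split $[n]$ into $m$ \emph{blocks} of
size $\ell$. For $x,y\subseteq[n]$, put
\[
 \tribes_{m,\ell}(x,y)=1 \iff x\cap y \text{ meets every block.}
\]
The function \tribes\ is the case $m=\ell=\sqrt n$. We give self-contained
proofs of the following two theorems.

\begin{theorem}[smooth-rectangle bound]\label{thm:main}
Let $0\le\epsilon<1/3$ and $\delta=(1-3\epsilon)/16$. Then
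\[
 \Rpub_\epsilon(\tribes_{m,\ell})\ \ge\ \log\srec_\epsilon(\tribes_{m,\ell})
 \ \ge\ \log\srec^1_\epsilon(\tribes_{m,\ell})
 \ \ge\ \frac{\delta^2n}{4}-\log\frac1\delta .
\]
\end{theorem}

\begin{theorem}[strong direct product]\label{thm:sdp}
For every $k\ge1$,
\[
 \Rpub_{1-0.9^k}\bigl(\tribes_{m,\ell}^{(k)}\bigr)\ \ge\ 2^{-16}kn-10 .
\]
\end{theorem}

For $m=\ell=\sqrt n$ these give Theorem~1.1 and Corollary~1.2 of~\cite{HJ13},
where the former is proved for $\epsilon<1/1000$. Our contribution is the
simpler proofs; the better constants are a by-product.

\subsection{Our techniques}

Plant one intersection in every block but one, and choose two indices $i,j$ in
the remaining block. Suppose that a rectangle contains the input in which both
players hold $i$, and the input in which both hold $j$. By cut-and-paste, it
contains the $0$-input in which Alice holds $i$ and Bob holds $j$. Moreover, a
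large rectangle should hardly notice when a random index is added to one
player's set. So if it contains even one of the first two inputs, we expect it
to contain the input in which both players hold both indices. Together these
observations suggest the linear inequality
\[
 2\Pr[\text{one intersection}]\ \lesssim\
 \Pr[\text{two intersections}]+\Pr[\text{no intersection}],
\]
where each term is the probability that an input of the given kind lies in the
rectangle. Summed over the accepting rectangles of a protocol, it reads
$2(1-\epsilon)\lesssim1+\epsilon$, which fails for $\epsilon<1/3$.

The plan of comparing inputs with zero, one and two intersections in a special
block, and the use of cut-and-paste for it, are due to Harsha and
Jain~\cite{HJ13}, who build on~\cite{JK10}. Related arguments appear
in~\cite{JKS03,Kla10,Wat20}. To carry out the plan, Harsha and Jain call a
conditioning bad if the rectangle is noticeably biased at the special indices.
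They show by an entropy argument that bad conditionings are rare, treat the good
ones in three cases, and use two more case analyses to show that the bad ones
carry little of the rectangle's weight.

We replace these steps by two short claims.
\begin{itemize}
\item Claim~\ref{cl:six} proves the inequality under \emph{every} conditioning,
with an explicit error term. There are therefore no cases and no bad events.
\item Claim~\ref{cl:error} observes that the expected error is exactly four
times the average absolute value of a degree-one Fourier coefficient of the
rectangle. The Chernoff bound compares this directly with the weight of the
rectangle.
\end{itemize}
The tools in these claims are standard. Giving each index to a random player, so
that the inputs become independent, comes from~\cite{Raz92,BJKS04}. The
truncation in Claim~\ref{cl:six} is akin to the elementary inequality
$rs\ge\min\{r,1\}+\min\{s,1\}-1$, used for instance in~\cite{Gav26}. The last
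step of Claim~\ref{cl:error} is the usual proof of the level-one
inequality~\cite{Tal96,Cha02}; see~\cite[Section~5.4]{OD14}.

For the direct product, we note that $r$ inputs of $\tribes_{m,\ell}$ placed side
by side form one input of $\tribes_{rm,\ell}$. The same inequality therefore
lets us trade ``one intersection'' for ``two or none'' in all the instances at
once.

\section{Preliminaries}

\paragraph*{Communication complexity:}
We write $\Rpub_\epsilon(f)$ for the least worst-case cost of a public-coin
protocol that computes $f$ with error at most $\epsilon$ on every input. Once
its coins are fixed, a protocol of cost $C$ partitions the inputs into at most
$2^C$ rectangles $A\times B$, called leaves, each labelled with an output. The
function $f^{(k)}$ maps $k$ input pairs to their $k$ values under $f$.
Logarithms are to base $2$, and $x+i$ stands for $x\cup\{i\}$.

\paragraph*{The smooth rectangle bound:}
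Only the primal linear program is needed.

\begin{definition}[\cite{JK10}]\label{def:srec}
Let $f$ be a total Boolean function and $z\in\{0,1\}$. Then
$\srec^z_\epsilon(f)$ is the minimum of $\sum_Wv_W$ over all weights $v_W\ge0$
on the rectangles such that
\[
 \sum_{W\ni(x,y)}v_W\in
 \begin{cases}
  [1-\epsilon,1]&\text{if }f(x,y)=z,\\
  [0,\epsilon]&\text{otherwise.}
 \end{cases}
\]
Also, $\srec_\epsilon(f)=\max_z\srec^z_\epsilon(f)$.
\end{definition}

Given a protocol with cost $C$ and error $\epsilon$, let $v_W$ be the
probability that $W$ is a leaf labelled $z$. These weights are feasible and sum
to at most $2^C$. Hence $\Rpub_\epsilon(f)\ge\log\srec_\epsilon(f)$, as shown
in~\cite{JK10}.

\paragraph*{The Chernoff bound:}
If $S$ is the average of $N$ independent uniform signs and $\delta>0$, then
\begin{equation}\label{eq:chernoff}
 \Pr[S>\delta]\le e^{-\delta^2N}\,\E\bigl[e^{\delta NS}\bigr]
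 =e^{-\delta^2N}(\cosh\delta)^N\le e^{-\delta^2N/2}.
\end{equation}

\section{The smooth rectangle bound for Tribes}\label{sec:srec}

Put $N=n-m\ge n/2$. Our basic input has one planted intersection in each block.
Each of the other $N$ indices is offered to a random player, who takes it with
probability $1/2$. Three further inputs are obtained by overwriting two indices
of one block. Formally:
\begin{enumerate}
\item Form $I$ by choosing one index from each block, uniformly and
independently.
\item Choose $j$ uniformly from the $N$ indices outside $I$. Let $i$ be the
element of $I$ in the block of $j$, and let $J=I\setminus\{i\}$.
\item Choose uniform subsets $D,Z\subseteq[n]$, independently of each other and
of $(I,j)$. Put
\[
 X=J\cup\bigl((Z\cap D)\setminus\{i,j\}\bigr),\qquad
 Y=J\cup\bigl((Z\setminus D)\setminus\{i,j\}\bigr).
\]
\end{enumerate}
The four input distributions are as follows.
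\[
\begin{array}{c|c|c|c}
 &\text{input }(x,y)&x\cap y&\tribes_{m,\ell}(x,y)\\ \hline
 \mu_*&\bigl(I\cup(Z\cap D),\ I\cup(Z\setminus D)\bigr)&I&1\\
 \mu_0&(X+i,\ Y+j)&J&0\\
 \mu_1&(X+i,\ Y+i)&I&1\\
 \mu_2&(X+i+j,\ Y+i+j)&I+j&1
\end{array}
\]

\begin{lemma}[main lemma]\label{lem:main}
For every rectangle $W$ and every $\delta>0$,
\[
 2\mu_1(W)-\mu_2(W)-\mu_0(W)\ \le\ 8\delta\,\mu_*(W)+8e^{-\delta^2N/2}.
\]
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the last inequality remains to be shown. Let $(v_W)$ be feasible for
$\srec^1_\epsilon(\tribes_{m,\ell})$. By the table, $\sum_Wv_W\mu_h(W)$ lies in
$[1-\epsilon,1]$ for $h\in\{*,1,2\}$ and in $[0,\epsilon]$ for $h=0$.
Multiplying the lemma by $v_W$ and summing over $W$ gives
\[
 16\delta=2(1-\epsilon)-1-\epsilon\ \le\ 8\delta+8e^{-\delta^2N/2}\sum_Wv_W .
\]
Hence $\sum_Wv_W\ge\delta e^{\delta^2N/2}\ge\delta\,2^{\delta^2n/4}$.
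\end{proof}

\subsection{Proof of Lemma~\ref*{lem:main}}

Let $W=A\times B$. For fixed $(I,j,D)$, define six probabilities over $Z$:
\begin{align*}
 a_i&=\Pr[X+i\in A],& a_j&=\Pr[X+j\in A],& a&=\Pr[X+i+j\in A],\\
 b_i&=\Pr[Y+i\in B],& b_j&=\Pr[Y+j\in B],& b&=\Pr[Y+i+j\in B].
\end{align*}
For $s\in\{i,j\}$, define the error term
\[
 \eta_s=|a-a_s|\,b_s+a_s\,|b-b_s|.
\]
The sets $X$ and $Y$ depend on disjoint parts of $Z$, so they are independent
given $(I,j,D)$. Thus
\begin{equation}\label{eq:mu}
 \mu_0(W)=\E[a_ib_j],\qquad \mu_1(W)=\E[a_ib_i],\qquad \mu_2(W)=\E[ab].
\end{equation}

\begin{claim}\label{cl:six}
$a_ib_i+a_jb_j\le ab+a_ib_j+\eta_i+\eta_j$.
\end{claim}

\begin{proof}
Put $a'_s=\min\{a_s,a\}$ and $b'_s=\min\{b_s,b\}$. Then
$a_sb_s-a'_sb'_s=(a_s-a'_s)b_s+a'_s(b_s-b'_s)\le\eta_s$. Since
$(a-a'_i)(b-b'_j)\ge0$, we also have
\[
 a'_ib'_i+a'_jb'_j\ \le\ a'_ib+ab'_j\ \le\ ab+a'_ib'_j\ \le\ ab+a_ib_j.\qedhere
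\]
\end{proof}

\begin{claim}\label{cl:error}
$\E[\eta_i]\le4\delta\,\mu_*(W)+4e^{-\delta^2N/2}$.
\end{claim}

\begin{proof}
Let $F$ be the indicator that the input
$\bigl(I\cup(Z\cap D),\,I\cup(Z\setminus D)\bigr)$ lies in $W$. It is a function
of $(I,D,Z)$ alone, and $\E[F]=\mu_*(W)$. For $u\notin I$, let $\chi_u=1$ if
$u\in Z$ and $\chi_u=-1$ otherwise, and put $\widehat F(u)=\E_Z[F\chi_u]$.

When $j\notin Z$, the input above is $(X+i,Y+i)$. Adding $j$ to $Z$ adds it to
Alice's set if $j\in D$, and to Bob's set otherwise. Therefore
\[
 2\widehat F(j)=
 \begin{cases}
  (a-a_i)\,b_i&\text{if }j\in D,\\
  a_i\,(b-b_i)&\text{if }j\notin D.
 \end{cases}
\]
Fixing $I$, $j$ and $D\setminus\{j\}$ determines the six probabilities and
leaves these two alternatives equally likely. Hence
$\E[\eta_i]=4\,\E|\widehat F(j)|$.

Now fix only $(I,D)$, so that $j$ is uniform among the $N$ indices outside $I$.
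Choose signs $\sigma_u\in\{\pm1\}$ with
$\sigma_u\widehat F(u)=|\widehat F(u)|$, and let
$S=\frac1N\sum_{u\notin I}\sigma_u\chi_u$. This is an average of $N$ independent
uniform signs. As $F\in\{0,1\}$ and $S\le1$, the bound~\eqref{eq:chernoff} gives
\[
 \E_j|\widehat F(j)|=\E_Z[FS]\ \le\ \delta\,\E_Z[F]+\Pr[S>\delta]
 \ \le\ \delta\,\E_Z[F]+e^{-\delta^2N/2}.
\]
Averaging over $(I,D)$ proves the claim.
\end{proof}

The pair $(i,j)$ is a uniform ordered pair of distinct indices in a uniform
block, and $J$ has a uniform index in each other block. So exchanging $i$ and
$j$ preserves the distribution of $(J,i,j,D)$, and it does not change $X$ or
$Y$. Hence $\E[a_jb_j]=\E[a_ib_i]$ and $\E[\eta_j]=\E[\eta_i]$. Taking
expectations in Claim~\ref{cl:six}, and using~\eqref{eq:mu} and
Claim~\ref{cl:error}, we get
\[
 2\mu_1(W)-\mu_2(W)-\mu_0(W)\ \le\ 2\,\E[\eta_i]
 \ \le\ 8\delta\,\mu_*(W)+8e^{-\delta^2N/2}.
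\]
This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}.\qed

\section{The strong direct product for Tribes}\label{sec:sdp}

Up to the constants, Theorem~\ref{thm:sdp} could now be obtained by
quoting~\cite{JY12}, as is done in~\cite{HJ13}. This section shows that
Lemma~\ref{lem:main} alone suffices.

For $\tau\in\{*,0,1,2\}^k$, let
$\mu_\tau=\mu_{\tau_1}\times\dots\times\mu_{\tau_k}$, a distribution on $k$
instances. Let $\Delta_{\tau,c}$ be the signed measure obtained from $\mu_\tau$
by replacing its $c$-th factor with $2\mu_1-\mu_2-\mu_0$.

\begin{claim}\label{cl:many}
For every rectangle $W$ of $k$-fold inputs, every $\tau$ and every $\delta>0$,
\[
 \sum_{c\,:\,\tau_c=*}\Delta_{\tau,c}(W)\ \le\
 8k\delta\,\mu_\tau(W)+8k\,e^{-\delta^2kN/2}.
\]
\end{claim}

\begin{proof}
Let $R=\{c:\tau_c=*\}$ and $r=|R|$. We may assume $r\ge1$. View the instances in
$R$ as one input of $\tribes_{rm,\ell}$, and run the experiment of
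Section~\ref{sec:srec} on its $rm$ blocks. The resulting distribution of type
$*$ is $\mu_*^r$. The distribution of type $h\in\{0,1,2\}$ picks a uniform
$c\in R$, namely the instance containing $j$, and then independently uses
$\mu_h$ on instance $c$ and $\mu_*$ on the others.

Fixing the inputs outside $R$ restricts $W$ to a rectangle for
$\tribes_{rm,\ell}$. Apply Lemma~\ref{lem:main} to it with $\delta k/r$ in place
of $\delta$, and average over the fixed inputs according to $\mu_\tau$. This
gives
\[
 \frac1r\sum_{c\in R}\Delta_{\tau,c}(W)\ \le\
 \frac{8\delta k}{r}\,\mu_\tau(W)+8e^{-(\delta k/r)^2rN/2}.
\]
Multiply by $r$ and use $r\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
Let $\mu=(\mu_*+2\mu_1+\mu_0)/4$ and $\delta=2^{-7}$. Take a protocol of cost
$C$ with error at most $1-0.9^k$, and fix its coins so that it succeeds with
probability $p\ge0.9^k$ under $\mu^k$. We gradually replace $2\mu_1$ by
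$\mu_2+\mu_0$, using the measures
\[
 \pi_t=\mu_*+2(1-t)\mu_1+t\mu_2+t\mu_0\qquad(0\le t\le1),
\]
each of total mass $3$. For a leaf $W$ with output $z\in\{0,1\}^k$, let
$\phi_W(t)$ be the mass of $W$ under the product measure whose $c$-th factor is
$\pi_t$ if $z_c=1$ and $\mu_0$ if $z_c=0$. Then
\begin{equation}\label{eq:ends}
 \sum_W\phi_W(0)=4^kp,\qquad \sum_W\phi_W(1)\le3^k .
\end{equation}
The equality holds because $\pi_0$ and $\mu_0$ are the restrictions of $4\mu$ to
the $1$-inputs and the $0$-inputs. The inequality holds because $\mu_0\le\pi_1$
and the leaves are disjoint.

Fix a leaf $W$. Expanding the product gives
$\phi_W(t)=\sum_\tau w_\tau(t)\mu_\tau(W)$, with nonnegative coefficients
$w_\tau(t)$ whose sum is at most $3^k$. By the product rule, $-\phi_W'(t)$ is a
sum over the positions $c$ with $z_c=1$, in which the $c$-th factor $\pi_t$ is
replaced by $2\mu_1-\mu_2-\mu_0$. Expand the other factors. Since $\mu_*$ has
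coefficient $1$ in $\pi_t$, the result is
\[
 -\phi_W'(t)=\sum_\tau w_\tau(t)\sum_{c\,:\,\tau_c=*}\Delta_{\tau,c}(W).
\]
By Claim~\ref{cl:many}, this is at most $8k\delta\,(\phi_W(t)+\beta)$, where
$\beta=3^ke^{-\delta^2kN/2}/\delta$. So $e^{8k\delta t}(\phi_W(t)+\beta)$ is
nondecreasing, and $\phi_W(0)\le e^{8k\delta}(\phi_W(1)+\beta)$.

Sum over the at most $2^C$ leaves and use~\eqref{eq:ends}. Since
$e^{8\delta}=e^{1/16}\le16/15$, we obtain
\[
 0.9^k\ \le\ p\ \le\
 \Bigl(\tfrac34e^{8\delta}\Bigr)^k
 \Bigl(1+2^Ce^{-\delta^2kN/2}/\delta\Bigr)
 \ \le\ 0.8^k\Bigl(1+2^{C+7}e^{-kN/2^{15}}\Bigr).
\]
Thus $2^{C+7}e^{-kN/2^{15}}\ge(9/8)^k-1\ge1/8$, and so
$C\ge2^{-15}kN-10\ge2^{-16}kn-10$.
\end{proof}

\end{document}
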